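\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Entropy, IE-tuples and indecomposable continua]
{Topological entropy, IE-tuples and indecomposable continua:
a short proof of Kato's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Topological entropy, IE-tuple, Cantor set, free chain,
indecomposable continuum, $G$-like continuum, Baire category}
\subjclass[2020]{Primary 37B45, 37B40; Secondary 54F15}

\begin{abstract}
Kerr and Li showed that positive topological entropy produces a chaotic Cantor
set all of whose tuples are IE-tuples. Darji and Kato showed that a $G$-like
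continuum, where $G$ is a graph, contains an indecomposable subcontinuum as soon
as it carries a homeomorphism of positive entropy. Kato joined the two results:
the Cantor set can be chosen so that free chains trace its points in every order
and its points lie in different composants of one indecomposable subcontinuum.
We give a short, self-contained proof of Kato's theorem. The key step is the
pigeonhole principle applied to the edges of $G$. The proof also shows that the
conclusions hold for a generic nondegenerate closed set all of whose tuples are
IE-tuples.
\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism of a one-dimensional continuum can often be chaotic only if the
continuum itself is complicated. Barge and Diamond \cite{BD} found
indecomposable subcontinua in the inverse limits of piecewise monotone graph
maps of positive entropy. Mouron \cite{M} found them in every arc-like continuum
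with a homeomorphism of positive entropy, and Darji and Kato \cite{DK} extended
this to $G$-like continua for every graph $G$. For arbitrary continua, Lipham
\cite{L} has recently shown that such a homeomorphism forces the space to be
non-Suslinian.

On the dynamical side, positive entropy implies Li--Yorke chaos by a theorem of
Blanchard, Glasner, Kolyada and Maass \cite{BGKM}. Kerr and Li
\cite[Theorem 3.18]{KL} sharpened this by constructing a chaotic Cantor set all
of whose tuples are IE-tuples; see \cite{GL} for a survey of the subject. Kato
\cite[Theorem 3.3]{K} proved that on a $G$-like continuum a single Cantor set
exhibits both the chaos and the indecomposability.

In this paper we give a simpler proof of Kato's theorem, which is Theorem
\ref{main} below. It differs from the proof in \cite{K} at three points.
(Numbers and comparisons refer to the arXiv version of \cite{K}.)

First, no combinatorics of words is needed to produce a prescribed order. In
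\cite[Proposition 3.7, Lemma 3.10]{K}, exponentially many words are placed along
the chains of a cover, and a counting argument finds a time at which the desired
order appears. We instead choose boundedly many points which the dynamics can
send to $k$ given targets in \emph{every} possible way. Any $k$ of them that lie
over one edge of $G$ will then do, in whatever order they lie (Lemma \ref{key}).

Second, we work with tuples of points and open conditions on them, in place of
covers and their shrinkings. The double induction of \cite{K} then becomes one
application of Baire's theorem, which also gives genericity.

Third, a separation argument with four points shows that the Cantor set already
meets each composant at most once (Proposition \ref{top}). This replaces the
count of simple closed curves and the passage to a smaller Cantor set by
Kuratowski's theorem on independent sets in \cite[Proposition 3.9]{K}.

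None of the theorems mentioned above is used. From local entropy theory we need
one basic fact of Kerr and Li, Proposition \ref{KL}, which is quoted in \cite{K}
as well. A reader who accepts it can stop at the end of Section 3. We prove it
in Section 4, so that the whole argument can be checked from the definitions.

Several ideas are borrowed. Moving a fine cover by an iterate of the
homeomorphism, and deducing indecomposability from the resulting patterns, is
the strategy of \cite{M,DK,K}. Lemma \ref{copy} is a pointwise form of a block
argument that appears in \cite{KL}, in \cite[Propositions 3.1, 3.2]{DK} and in
\cite[Lemma 3.8]{K}. The exchange of points and times in Lemma \ref{key} is the
one behind Assouad's bound for the dual Vapnik--Chervonenkis dimension \cite{A}.
The Baire category method in the hyperspace goes back to Kuratowski \cite{Ku},
and Blanchard and Huang \cite{BH} applied it to entropy sets.

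\section{Definitions and notations}

Throughout, $(X,d)$ is a compact metric space and $f:X\to X$ is a homeomorphism.
We write $\N=\{1,2,\dots\}$ and $[k]=\{1,\dots,k\}$. The space $X^k$ has the
maximum metric, also written $d$, and $f$ acts on it coordinatewise. For
$z\in X^k$ and $h:[N]\to[k]$, put
\[ z\circ h=(z_{h(1)},\dots,z_{h(N)})\in X^N. \]
The nonempty closed subsets of $X$ form a compact space $2^X$ under the
Hausdorff metric.

The \emph{lower} and \emph{upper density} of $I\subset\N$ are the lower and
upper limit of $|I\cap[n]|/n$. The set $I$ is an \emph{independence set} for a
tuple $(B_1,\dots,B_k)$ of subsets of $X$ if
\[ \bigcap_{t\in F}f^{-t}(B_{\sigma(t)})\ne\emptyset \]
for all finite $F\subset I$ and all $\sigma:F\to[k]$. A tuple $z\in X^k$ is an
\emph{IE-tuple} if every tuple of neighborhoods of $z_1,\dots,z_k$ has an
independence set of positive lower density. Let $IE_k$ be the set of these
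tuples. Directly from the definition,
\begin{equation}\label{basic}
IE_k\text{ is closed},\qquad f(IE_k)\subset IE_k,\qquad
z\in IE_k\ \Rightarrow\ z\circ h\in IE_N .
\end{equation}
For $k\ge2$, let $E_k$ be the set of tuples in $IE_k$ whose coordinates are not
all equal. Repeated coordinates are allowed. A set is
\emph{$\delta$-scrambled} if it has at least two points and any two distinct
points $x,y$ of it satisfy $\liminf_n d(f^n(x),f^n(y))=0$ and
$\limsup_n d(f^n(x),f^n(y))\ge\delta$.

A nondegenerate continuum $H$ is \emph{indecomposable} if no two proper
subcontinua cover it. A set $Z\subset H$ is \emph{vertically embedded to
composants of $H$} if each proper subcontinuum of $H$ contains at most one point
of $Z$.

Let $G$ be a graph, that is, a compact connected one-dimensional polyhedron, and
fix a triangulation of it. An \emph{open edge} is an edge without its two
endpoints. An \emph{$\epsilon$-map} $g:X\to G$ is a continuous surjection whose
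fibers have diameter less than $\epsilon$. A continuum $X$ is \emph{$G$-like} if
it has such a map for each $\epsilon>0$.

Members $C_1,\dots,C_n$ of a finite open cover $\mathcal U$ form a \emph{chain}
if consecutive ones meet and nonconsecutive ones have disjoint closures. The
chain is \emph{free} if, for $1<i<n$, the only members of $\mathcal U$ whose
closures meet $\overline{C_i}$ are $C_{i-1},C_i,C_{i+1}$. Following \cite{K}, a
set $Z\subset X$ has the \emph{freely tracing property by free chains} if the
following holds for all $\epsilon>0$ and all distinct $z_1,\dots,z_k\in Z$: some
finite open cover of $X$, with mesh less than $\epsilon$ and nerve homeomorphic
to $G$, contains a free chain $C_1,\dots,C_n$ with $z_i\in C_{j_i}$ for some
$j_1<\dots<j_k$.

It is easier to work with maps than with covers. Call $z\in X^k$
\emph{$\epsilon$-aligned} if there is an $\epsilon$-map $g:X\to G$ such that
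$g(z_1),\dots,g(z_k)$ are distinct and lie in this order along one open edge.
The $\epsilon$-aligned tuples form an open subset of $X^k$, since the same $g$
serves for all nearby tuples. The next proposition contains all the continuum
theory that we need; compare \cite[Propositions 2.1, 3.9]{K}.

\begin{prop}\label{top}
Let $Z$ be a Cantor set in a $G$-like continuum $X$. Suppose that every tuple of
distinct points of $Z$ is $\epsilon$-aligned for every $\epsilon>0$. Then:
\begin{enumerate}
\item $Z$ has the freely tracing property by free chains;
\item a subcontinuum of $X$ that contains two points of $Z$ contains $Z$;
\item there is a minimal subcontinuum $H$ containing $Z$; it is indecomposable,
and $Z$ is vertically embedded to composants of $H$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let the $\epsilon$-map $g$ align $(z_1,\dots,z_k)$. Subdivide $G$ so that
the points $g(z_i)$ become vertices. For each vertex $w$ of the subdivision, let
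$V_w$ be the open set consisting of $w$ and the first two thirds of each edge
leaving $w$. Two of these sets meet if their vertices are adjacent, and have
disjoint closures otherwise. No three have a common point. Since $g$ is
continuous and onto, the same is true of the sets $g^{-1}(V_w)$, which therefore
form an open cover with nerve homeomorphic to $G$. By compactness its mesh is
less than $\epsilon$ if the subdivision is fine enough. The vertices from
$g(z_1)$ to $g(z_k)$ along the original open edge give the required free chain.

(2) Suppose that a subcontinuum $C$ contains distinct points $a,b\in Z$, but not
all of $Z$. The set $Z\setminus C$ is nonempty and open in $Z$, so it contains
two distinct points $p,q$. Align $(p,a,q,b)$ by an $\epsilon$-map $g$ with
$\epsilon<d(\{p,q\},C)$. The connected set $g(C)$ contains $g(a)$ and $g(b)$ and
misses $\{g(p),g(q)\}$. This is impossible, because $\{g(p),g(q)\}$ separates
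$g(a)$ from $g(b)$ in $G$.

(3) A nested intersection of continua is a continuum, so $H$ exists by Zorn's
lemma. By (2) and minimality, a proper subcontinuum of $H$ contains at most one
point of $Z$. In particular, two proper subcontinua cannot cover $H$.
\end{proof}

\section{Topological entropy on $G$-like continua and generic Cantor sets of
IE-tuples}

We now state Kato's theorem. Conclusions (3) and (4) are those of Kerr and Li
\cite[Theorem 3.18]{KL}, and the existence of an indecomposable subcontinuum is
the theorem of Darji and Kato \cite{DK}. Positive entropy is equivalent to
$E_2\neq\emptyset$ \cite[Proposition 3.9]{KL}, and it enters the proof only
through the given IE-tuple.

\begin{thm}[{\cite[Theorem 3.3]{K}}]\label{main}
Let $G$ be a graph and let $f$ be a homeomorphism of positive topological
entropy on a $G$-like continuum $X$. Let $(x_1,\dots,x_m)$, $m\ge2$, be an
IE-tuple of distinct points, and let $A_i$ be a neighborhood of $x_i$. Then
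there are Cantor sets $Z_i\subset A_i$ and an indecomposable subcontinuum $H$ of
$X$ such that the Cantor set $Z=Z_1\cup\dots\cup Z_m$ has these properties:
\begin{enumerate}
\item $Z$ lies in $H$ and is vertically embedded to composants of $H$;
\item $Z$ has the freely tracing property by free chains;
\item every finite tuple of points of $Z$ is an IE-tuple;
\item for all $l\in\N$, all distinct $y_1,\dots,y_l\in Z$ and all
$z_1,\dots,z_l\in Z$,
\[ \liminf_{n\to\infty}\ \max_{1\le i\le l}d(f^n(y_i),z_i)=0. \]
\end{enumerate}
In particular, $Z$ is $\delta$-scrambled for some $\delta>0$.
\end{thm}

We use the following fact, which holds on every compact metric space.

\begin{prop}[{\cite[Lemma 3.2, Proposition 3.9]{KL}}]\label{KL}
If a tuple $(B_1,\dots,B_k)$ of closed sets, $k\ge2$, has an independence set of
positive upper density, then $B_1\times\dots\times B_k$ contains an IE-tuple.
\end{prop}

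It implies that the orbit of an IE-tuple can follow any finite list of
rearrangements of a given IE-tuple.

\begin{lem}\label{copy}
Let $z\in IE_k$, $\eta>0$, $N\ge2$ and $h_0,\dots,h_p:[N]\to[k]$. Then there are
$y\in IE_N$ and integers $0=n_0<n_1<\dots<n_p$ such that
\[ d(f^{n_s}(y),\,z\circ h_s)<\eta\qquad(0\le s\le p). \]
\end{lem}

\begin{proof}
Let $B_i$ be the closed ball of radius $\eta/2$ about $z_i$, and let $I$ be an
independence set for $(B_1,\dots,B_k)$ of lower density $c>0$. Cut $\N$ into
consecutive blocks of a fixed length $L>p/c$. Since $p/L<c$, the blocks that
contain more than $p$ elements of $I$ have positive upper density. In each such
block, write the first $p+1$ elements of $I$ as $t+n_0<\dots<t+n_p$ with
$n_0=0$. Only finitely many sequences $(n_0,\dots,n_p)$ are possible, so one of
them occurs for a set $J$ of values of $t$ of positive upper density.

For this sequence, the numbers $t+n_s$ ($t\in J$, $0\le s\le p$) are distinct
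elements of $I$. Hence $J$ is an independence set for the tuple of closed sets
\[ B'_j=\bigcap_{s=0}^{p}f^{-n_s}(B_{h_s(j)})\qquad(j\in[N]). \]
Proposition \ref{KL} gives an IE-tuple $y\in B'_1\times\dots\times B'_N$.
\end{proof}

The next lemma is the key step.

\begin{lem}\label{key}
Let $X$ be $G$-like, $k\ge2$ and $\epsilon>0$. Then the $\epsilon$-aligned
members of $E_k$ are dense in $E_k$.
\end{lem}

\begin{proof}
Let $z\in E_k$, say $z_a\ne z_b$, and let $0<\eta<d(z_a,z_b)/2$. Let $G$ have
$v$ vertices and $e$ edges, and put $N=v+ek$. Apply Lemma \ref{copy} to a list
$h_0,\dots,h_p$ of \emph{all} maps $[N]\to[k]$, obtaining $y$ and
$n_0,\dots,n_p$. The points $y_1,\dots,y_N$ are distinct, because any two
indices are sent to $a$ and $b$ by some $h_s$.

Choose $\delta>0$ less than all distances between these points, and so small
that each $f^{n_s}$ takes sets of diameter less than $\delta$ to sets of
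diameter less than $\epsilon$. Let $g:X\to G$ be a $\delta$-map. The $N$ points
$g(y_j)$ are distinct and at most $v$ of them are vertices. So some open edge
contains $k$ of them, say $g(y_{j_1}),\dots,g(y_{j_k})$ in this order.

Choose $s$ such that $h_s(j_i)=i$ for all $i\in[k]$, and put
\[ z'=(f^{n_s}(y_{j_1}),\dots,f^{n_s}(y_{j_k})). \]
Then $d(z',z)<\eta$, and $z'\in E_k$ by \eqref{basic}. Finally,
$g\circ f^{-n_s}$ is an $\epsilon$-map that aligns $z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Call a tuple $u\in X^k$ \emph{$\epsilon$-good} if
\begin{itemize}
\item[(a)] for each permutation $\pi$ of $[k]$, the tuple $u\circ\pi$ is
$\epsilon$-aligned;
\item[(b)] for each $h:[k]\to[k]$, there is $n>1/\epsilon$ with
$d(f^n(u),u\circ h)<\epsilon$.
\end{itemize}
These are finitely many open conditions on $u$, one for each $\pi$ and one for
each $h$, and each holds on a dense subset of $E_k$. For (a) this is Lemma
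\ref{key}, as $u\mapsto u\circ\pi$ is a homeomorphism of $E_k$. For (b), apply
Lemma \ref{copy} to $z\in E_k$ with small $\eta$, $p>1/\epsilon$,
$h_0=\mathrm{id}$ and $h_1=\dots=h_p=h$. This gives $y\in E_k$ with
$d(y,z)<\eta$ and $d(f^{n_p}(y),y\circ h)<2\eta$, where $n_p\ge p$. Thus the
$\epsilon$-good tuples form an open subset of $X^k$ that contains a dense subset
of $E_k$.

Now consider the space
\[ \mathcal E=\{K\in2^X:\ |K|\ge2\text{ and }K^k\subset IE_k
\text{ for all }k\}. \]
By \eqref{basic}, it is the intersection of an open and a closed subset of
$2^X$, so it is a Baire space, and it contains the set of coordinates of each
member of each $E_k$. Let $\mathcal O(\epsilon)$ consist of those
$K\in\mathcal E$ for which there are, for some $k$, pairwise disjoint open sets
$U_1,\dots,U_{2k}$ such that
\begin{itemize}
\item[(i)] the sets $U_j$ cover $K$, and each of them meets $K$;
\item[(ii)] $\diam(U_j\cup U_{k+j})<\epsilon$ for each $j\in[k]$;
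\item[(iii)] every tuple in $U_1\times\dots\times U_{2k}$ is $\epsilon$-good.
\end{itemize}
The set $\mathcal O(\epsilon)$ is open in $\mathcal E$, because (i) is an open
condition on $K$. To see that it is dense, let $K\in\mathcal E$ and
$0<\eta<\epsilon/2$. Choose distinct points $z_1,\dots,z_k\in K$, $k\ge2$, that
are $\eta$-dense in $K$. The doubled tuple $(z_1,\dots,z_k,z_1,\dots,z_k)$ lies
in $E_{2k}$, so there is an $\epsilon$-good $u\in E_{2k}$ within $\eta$ of it.
The points $u_j$ are distinct by (a). Taking for $U_j$ a small ball about $u_j$,
we see that $\{u_1,\dots,u_{2k}\}$ belongs to $\mathcal O(\epsilon)$. This set
is within $2\eta$ of $K$.

By Baire's theorem, $\mathcal R=\bigcap_{r\in\N}\mathcal O(1/r)$ is dense in
$\mathcal E$. We claim that every $Z\in\mathcal R$ is a Cantor set satisfying
(1)--(4). By (i) and (ii), $Z$ is totally disconnected and has no isolated
point, so it is a Cantor set. It satisfies (3) because $Z\in\mathcal E$.

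Let $y_1,\dots,y_l\in Z$ be distinct and let $z_1,\dots,z_l\in Z$. Take any
$\epsilon=1/r$ less than the distances between the points $y_i$, and take sets
$U_j$ as in (i)--(iii) for $Z$. The points $y_i$ lie in different sets
$U_{j_i}$, so there is $u\in U_1\times\dots\times U_{2k}$ with $u_{j_i}=y_i$ for
all $i$. This $u$ is $\epsilon$-good. Applying (b) to a map $h$ with
$z_i\in U_{h(j_i)}$ for all $i$, we get $n>1/\epsilon$ with
$d(f^n(y_i),z_i)<2\epsilon$ for all $i$. Applying (a) to a permutation that
begins with $j_1,\dots,j_l$, we see that $(y_1,\dots,y_l)$ is
$\epsilon$-aligned. As $\epsilon$ is arbitrarily small, the first fact gives
(4), and the second gives (1) and (2) by Proposition \ref{top}. By (4) with
$l=2$, the set $Z$ is $\delta$-scrambled for $\delta=\diam Z$.

Finally, shrink the $A_i$ to pairwise disjoint open neighborhoods of the $x_i$.
Since $\{x_1,\dots,x_m\}\in\mathcal E$ and $\mathcal R$ is dense, some
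$Z\in\mathcal R$ lies in $A_1\cup\dots\cup A_m$ and meets every $A_i$. Each
$Z_i=Z\cap A_i$ is nonempty, open and closed in $Z$, and so is a Cantor set.
\end{proof}

The proof has given more than existence.

\begin{cor}
Let $f$ be a homeomorphism of a $G$-like continuum. The Cantor sets that satisfy
{\rm(1)--(4)} of Theorem \ref{main}, each for some indecomposable subcontinuum
$H$, contain a dense $G_\delta$ subset of $\mathcal E$.
\end{cor}

\begin{rem}
The journal version of \cite{K} also asserts that $H$ is the only minimal
subcontinuum containing $Z$. This follows in the same way as Proposition
\ref{top}(2). Let $H'$ be another one, and align four fixed points of $Z$ by a
$(1/r)$-map $g_r$. Their images bound three consecutive arcs. A connected subset
of $G$ that contains the four images contains at least two of these arcs. Hence
one of the arcs, $L_r$, lies in $g_r(H)\cap g_r(H')$. Let $C$ be a subsequential
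limit of the sets $g_r^{-1}(L_r)$ in $2^X$. Then $C\subset H\cap H'$, and $C$
contains two of the four points. Also $C$ is connected, since $g_r^{-1}(L_r)$
cannot be split into two nonempty closed sets at distance at least $1/r$. By
Proposition \ref{top}(2) we have $Z\subset C$, and so $H=C=H'$.
\end{rem}

\section{Independence sets of positive upper density and IE-tuples}

For completeness we prove Proposition \ref{KL}. As in \cite[Lemma 3.3]{KL} and
in Pajor's proof of the Sauer--Shelah lemma \cite{P}, we count independence
sets. The choice of the letter $j$ in the induction is modelled on an argument
of Alon, Hanneke, Holzman and Moran \cite{AHHM}; see \cite{GMRT} for related
arguments in dynamics. The last paragraph establishes a fact that goes back to
Glasner and Weiss \cite{GW}.

\begin{proof}[Proof of Proposition \ref{KL}]
Suppose that $B_1\times\dots\times B_k$ contains no IE-tuple. By the Lebesgue
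number lemma we can write $B_j=B_{j,1}\cup\dots\cup B_{j,r}$, with pieces so
small that none of the tuples
\[ \mathcal B_\tau=(B_{1,\tau(1)},\dots,B_{k,\tau(k)}),\qquad\tau:[k]\to[r], \]
has an independence set of positive lower density.

Let $Y\subset X$ and let $F\subset\N$ be finite. Let $P(Y,F)$ be the number of
maps $\sigma:F\to[k]$ for which $Y$ meets
$\bigcap_{t\in F}f^{-t}(B_{\sigma(t)})$. Let $w_\tau(Y,F)$ be the number of sets
$J\subset F$ such that $Y$ meets
$\bigcap_{t\in J}f^{-t}(B_{\sigma(t),\tau(\sigma(t))})$ for every
$\sigma:J\to[k]$. An intersection over the empty set means $X$. Each $w_\tau$ is
nondecreasing in $Y$ and in $F$. Put $w=\prod_\tau w_\tau$, and fix
$\alpha\in\N$ with $r(1-1/k)^\alpha\le1/2$. We claim that
\begin{equation}\label{count}
P(Y,F)\le(k-\tfrac12)^{|F|}\,w(Y,F)^\alpha .
\end{equation}

We use induction on $|F|$. For $F=\emptyset$ the two sides are equal. Otherwise
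fix $t\in F$, and put $F'=F\setminus\{t\}$ and $Y_{j,l}=Y\cap f^{-t}(B_{j,l})$.
For each $\tau$,
\[ \sum_{j=1}^k w_\tau(Y_{j,\tau(j)},F')\le(k-1)\,w_\tau(Y,F). \]
Indeed, a set $J$ counted on the left is counted by $w_\tau(Y,F)$. If it is
counted in all $k$ terms, then $J\cup\{t\}$ is counted by $w_\tau(Y,F)$ too, and
$k\le2(k-1)$. So some term on the left is at most $(1-1/k)w_\tau(Y,F)$. As the
other factors of $w$ are monotone, for each $\tau$ there is $j$ such that
\begin{equation}\label{drop}
w(Y_{j,l},F')\le(1-1/k)\,w(Y,F)
\end{equation}
holds with $l=\tau(j)$. It follows that some $j$ satisfies \eqref{drop} for all
$l\in[r]$, since otherwise we could define each $\tau(j)$ to be a value of $l$
for which it fails. Counting separately the maps with $\sigma(t)\ne j$ and those
with $\sigma(t)=j$, we obtain
\begin{align*}
P(Y,F)&\le(k-1)P(Y,F')+\sum_{l=1}^rP(Y_{j,l},F')\\
&\le\bigl(k-1+r(1-1/k)^\alpha\bigr)(k-\tfrac12)^{|F'|}\,w(Y,F)^\alpha .
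\end{align*}
This proves \eqref{count}.

Let $I$ be an independence set of positive upper density for $(B_1,\dots,B_k)$.
For $Y=X$ and $F=I\cap[n]$, the left side of \eqref{count} is $k^{|F|}$. Hence
there are $\tau$ and $\lambda>1$ such that, for infinitely many $n$, at least
$\lambda^n$ subsets of $[n]$ are independence sets for $\mathcal B_\tau$. By
Stirling's formula there is $c>0$ with $\sum_{i\le2cn}\binom ni<\lambda^n$ for
all large $n$. So for infinitely many $n$, the tuple $\mathcal B_\tau$ has an
independence set $J\subset[n]$ with $|J|>2cn$.

For such $n$ and $J$, let $s\in\{0,\dots,n\}$ minimize $|J\cap[s]|-cs$, where
$[0]=\emptyset$. The minimum is at most $0$, so more than $cn$ elements of $J$
exceed $s$, and $n-s>cn$. The set $J_n=(J-s)\cap\N$ is again an independence set
for $\mathcal B_\tau$, and by the choice of $s$ it satisfies
$|J_n\cap[t]|\ge ct$ for all $t\le cn$. A subsequential limit of the sets $J_n$
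in $\{0,1\}^{\N}$ is therefore an independence set for $\mathcal B_\tau$ of
lower density at least $c$. This is a contradiction.
\end{proof}

\end{document}
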